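\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tS}{\widetilde S}
\newcommand{\hF}{\widehat F}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
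\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title{Pentagon Moves and the Configuration Spaces of Finite-Dimensional Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas attach two systems of equations, the $u$-equations and the $\hF$-equations, to an algebra of finite representation type, and conjecture that they define the same variety. We prove the conjecture, in the stronger form that the two systems generate the same ideal over $\bZ$. The proof shows that the $u$-equations are built from those of a semisimple algebra by repeating one elementary move. The method also applies in infinite representation type. For every $\tau$-tilting finite algebra we construct a finite system of $u$-equations which cuts out an open subset of the toric variety of the $g$-vector fan, and which has a polytopal non-negative part and a dilogarithm identity. As a consequence, the $g$-vector fan arises from the fan of orthants by edge subdivisions, and its $\gamma$-vector is non-negative.
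\end{abstract}

\maketitle

\section{Introduction}

We determine the scheme defined by the $u$-equations of an arbitrary finite-dimensional $\bC$-algebra $\Lambda$ of finite representation type, and we construct schemes of the same kind for all $\tau$-tilting finite algebras. Both results come from one observation. When the matrix of a projective presentation is brought to normal form block by block, every step either leaves the $u$-equations alone or changes them by an explicit birational move.

The $u$-equations of type $A$ go back to Koba and Nielsen \cite{KN}, and they reappear in Brown's work on $\mathcal M_{0,n}$ \cite{Brown}. Arkani-Hamed, He and Lam \cite{AHL} solved their analogues in all Dynkin types. Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas \cite{AFPST} then wrote down $u$-equations for every $\Lambda$ of finite representation type. There are as many equations as unknowns, but the equations are far from independent. For $\Lambda=\bC[x]/(x^2)$ they read
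\begin{equation}\label{eq:dual}
u_1+u_2^2u_3=1,\qquad u_2+u_1^2u_3=1,\qquad u_3+u_1u_2u_3^2=1,
\end{equation}
and they define a curve.

The paper \cite{AFPST} approaches the scheme $\tU_\Lambda$ of $u$-equations through a closed subscheme $\tM_\Lambda$, defined by further equations $\hF_M=1$. Its main theorem is that $\tM_\Lambda$ is irreducible and open in a toric variety. Whether $\tU_\Lambda$ has other components, or is non-reduced, is left open there: the equality $\tU_\Lambda=\tM_\Lambda$ is \cite[Conjecture 1.1]{AFPST}. It is proved in \cite{AHL} for Dynkin quivers, and in \cite[Proposition 3.9]{AFPST} when the Auslander--Reiten quiver of two-term complexes has no oriented cycle. Beyond this, the only evidence we know of is the list of computer checks in \cite{AFPST}.

\subsection{Summary of main results}
Let $\Lambda$ have $n$ simple modules, and let $K_\Lambda$ be the homotopy category of two-term complexes of projectives. The compatibility degree of two objects is
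\[
c_\Lambda(X,Y)=\dim\Hom(X,\Sigma Y)+\dim\Hom(Y,\Sigma X).
\]
In finite representation type, the $u$-equations of $\Lambda$ are
\begin{equation}\label{eq:u}
u_X+\prod_{Y\in\ind K_\Lambda}u_Y^{c_\Lambda(X,Y)}=1\qquad(X\in\ind K_\Lambda).
\end{equation}
Our first result settles the conjecture.

\begin{enumerate}
\item For every $\Lambda$ of finite representation type, the $u$-equations and the $\hF$-equations generate the same ideal of $\bZ[u_X\mid X\in\ind K_\Lambda]$. The scheme $\tU_\Lambda=\tM_\Lambda$ is integral, and smooth over $\bZ$ of relative dimension $n$ (Theorem \ref{thm:main}).
\end{enumerate}

\noindent
A \emph{pentagon move} (Definition \ref{def:move}) adds one variable and one equation to a system of $u$-equations. We call a system \emph{pentagonal} if such moves produce it from the system of the algebra $\bC^n$. The reason behind (1) is the following.

\begin{enumerate}\setcounter{enumi}{1}
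\item The system \eqref{eq:u} is pentagonal. More precisely, for any ideal $J\subseteq\rad\Lambda$, it is obtained from the system of $\Lambda/J$ by pentagon moves (Theorems \ref{thm:main} and \ref{thm:quotient}).
\item Every pentagonal system defines an open subscheme of a smooth projective toric variety, with the same non-negative part (Theorem \ref{thm:geometry}). It also satisfies a Rogers dilogarithm identity (Theorem \ref{thm:dilog}).
\end{enumerate}

\noindent
Recall that $\Lambda$ is \emph{$\tau$-tilting finite} if $K_\Lambda$ has finitely many rigid indecomposables. This class contains wild algebras, and it contains all Dynkin preprojective algebras, most of which are out of reach of \cite{AFPST}.

\begin{enumerate}\setcounter{enumi}{3}
\item If $\Lambda$ is $\tau$-tilting finite, there is a pentagonal system whose fan is the $g$-vector fan of $\Lambda$, and whose exponents between rigid objects are the degrees $c_\Lambda(X,Y)$ (Theorem \ref{thm:taufinite}). For arbitrary $\Lambda$, any finite set of rigid indecomposables lies in a pentagonal system with these exponents (Theorem \ref{thm:arbitrary}).
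\item The $g$-vector fan of a $\tau$-tilting finite algebra is obtained from the fan of orthants by edge subdivisions. Its $\gamma$-vector is non-negative, and can only decrease on passing to $\Lambda/J$ with $J\subseteq\rad\Lambda$ (Corollary \ref{cor:gamma} and Theorem \ref{thm:quotient}).
\end{enumerate}

\noindent
In infinite representation type our system depends on choices. Its exponents involving non-rigid objects need not equal $c_\Lambda$ (Section \ref{ex:local}), and we do not describe it by $\hF$-equations.

\subsection{Relation to earlier work}
The two tools we combine are known separately. The normal form procedure of Section \ref{sec:reduction} is the reduction algorithm for matrix problems of Kleiner--Roiter \cite{KR} and Drozd \cite{Drozd}, with its two steps of regularization and edge reduction; see \cite{CB,Kul} for expositions. We prove the version we need from scratch. As an operation on symmetric matrices, the pentagon move is the linking move of Ekholm, Kucharski and Longhi \cite{EKL}, who show that it preserves the generating series of a symmetric quiver. What we add is that edge reduction acts on compatibility degrees by this move, together with the effect of the move on the scheme of $u$-equations.

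Result (5) says that the polytope dual to the $g$-vector fan is a $2$-truncated cube in the sense of Buchstaber and Volodin (see \cite[Section 1.6]{BP}). For generalized associahedra this is due to Gorsky \cite{Gorsky}. For general $\tau$-tilting finite algebras, polytopality of the fan and unimodality of its $h$-vector are proved in \cite{AHIKM}. We also obtain many binary geometries in the sense of \cite{AHLT,Lam} (Corollary \ref{cor:binary}). For other families, see \cite{AHL,BTT,BG}.

\section{Algebra background}

Throughout, $\Lambda$ is a basic finite-dimensional $\bC$-algebra, with indecomposable projective right modules $P_1,\dots,P_n$.

\subsection{Two-term complexes}
A two-term complex of projectives $X=(X^{-1}\xrightarrow{d_X}X^0)$ is \emph{minimal} if $d_X$ has image in $\rad X^0$. Every object of $K_\Lambda$ is isomorphic to a minimal complex, and a homotopy equivalence between minimal complexes is an isomorphism of complexes. From now on, \emph{complex} means minimal two-term complex of projectives. Isomorphism and indecomposability may then be tested with chain maps.

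For complexes $X,Y$, put
\[
\Hom^0(X,Y)=\Hom_\Lambda(X^{-1},Y^{-1})\oplus\Hom_\Lambda(X^0,Y^0),\qquad
\Hom^1(X,Y)=\Hom_\Lambda(X^{-1},Y^0).
\]
Define $\partial:\Hom^0(X,Y)\to\Hom^1(X,Y)$ by $\partial f=d_Yf-fd_X$, where each composite uses the appropriate component of $f$. Then $\partial(hf)=(\partial h)f+h(\partial f)$. The kernel of $\partial$ consists of the chain maps, and its cokernel is the space $\Hom(X,\Sigma Y)$ in the homotopy category. We write $\ext(X,Y)=\dim\coker\partial$, so that
\[
c_\Lambda(X,Y)=\ext(X,Y)+\ext(Y,X).
\]
We call $X$ \emph{rigid} if $\ext(X,X)=0$.

If $\eta\in\Hom^1(X,X)$ has image in $\rad X^0$, let $X(\eta)$ be the complex with the same terms as $X$ and differential $d_X+\eta$. The map $\partial$ for the pair $X(\eta),Y(\theta)$ is
\[
\partial_{\eta,\theta}f=\partial f+\theta f-f\eta .
\]

\subsection{The $g$-vector fan}
The vector $g(X)\in\bZ^n$ is the class $[X^0]-[X^{-1}]$ in the basis $\e_i=[P_i]$. Let $\Delta_\Lambda$ be the simplicial complex whose faces are the sets of indecomposables on which $c_\Lambda$ vanishes identically. The $g$-vectors of its faces span the cones of the \emph{$g$-vector fan} $\Phi_\Lambda$. We use two facts from \cite{DIJ} (see also \cite[Proposition 4.8]{Asai}). If $\Lambda$ is $\tau$-tilting finite, then $\Phi_\Lambda$ covers $\bR^n$, and every quotient of $\Lambda$ is $\tau$-tilting finite.

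\subsection{Quotients}\label{sec:quot}
Let $A=\Lambda/J$ with $J\subseteq\rad\Lambda$, and write $\overline X=X\otimes_\Lambda A$. This is a complex over $A$ with the same $g$-vector as $X$, and every complex over $A$ arises in this way. The maps $\Hom^i(X,Y)\to\Hom^i(\overline X,\overline Y)$ are surjective and commute with $\partial$. In particular, $\overline X$ is rigid if $X$ is. The kernel of $\Hom^0(X,X)\to\Hom^0(\overline X,\overline X)$ is a nilpotent ideal, and any lift of an invertible element of $\Hom^0(\overline X,\overline Y)$ is invertible.

\subsection{$\hF$-polynomials}
Suppose that $\Lambda$ has finite representation type, so that $\ind K_\Lambda$ is finite. For a module $M$, the polynomial $\hF_M\in\bZ[u_X\mid X\in\ind K_\Lambda]$ of \cite{AFPST} is
\[
\hF_M=\sum_{\mathbf d}\chi\big(\Gr_{\mathbf d}(M)\big)\prod_{X\in\ind K_\Lambda}u_X^{\dim\Hom_\Lambda(H^0X,M)-\langle g(X),\mathbf d\rangle},
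\]
where $\Gr_{\mathbf d}(M)$ is the variety of submodules of dimension vector $\mathbf d$. The scheme $\tM_\Lambda$ is defined by the equations $\hF_M=1$ for $M$ indecomposable. The following is all that we need from \cite{AFPST}.

\begin{theorem}[{\cite[Proposition 3.5, Corollary 5.11, Lemma 6.2]{AFPST}}]\label{thm:known}\
\begin{enumerate}
\item The equations \eqref{eq:u} hold modulo the ideal of $\bZ[u_X]$ generated by the $\hF_M-1$.
\item There are non-zero $v_X\in\bQ(y_1,\dots,y_n)$ with $\hF_M(v)=1$ for all $M$, and with $\prod_Xv_X^{-g(X)_i}=y_i$ for all $i$.
\end{enumerate}
\end{theorem}

Part (1) holds over $\bZ$ because the exchange relations of \cite[Proposition 3.5]{AFPST} and the rule $\hF_{M\oplus M'}=\hF_M\hF_{M'}$ are identities of integer polynomials.

\section{Pentagon moves on $u$-equations}

This section and the next involve no representation theory.

\begin{definition}
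A \emph{system} is a finite set $V$ with a symmetric function $c:V\times V\to\bZ_{\geq0}$. We set
\[
w_x=\prod_{y\in V}u_y^{c(x,y)},\qquad \tS(V,c)=\bZ[u_x\mid x\in V]\big/\langle u_x+w_x-1\mid x\in V\rangle,
\]
and $\tU(V,c)=\Spec\tS(V,c)$. An element $x$ is \emph{rigid} if $c(x,x)=0$. The simplicial complex $\Delta(V,c)$ consists of the subsets of $V$ on which $c$ vanishes identically.
\end{definition}

If $c(x,y)>0$, then the equation for $x$ shows that $u_x$ and $u_y$ generate the unit ideal. So $u_x$ is a unit when $x$ is not rigid, and the variables that vanish at a given point always form a face of $\Delta(V,c)$.

\begin{definition}\label{def:move}
Let $a\neq b$ be elements of $V$. Put $V'=V\sqcup\{r\}$, and let $\pi:\bZ^{V'}\to\bZ^V$ be the linear map that fixes $V$ and sends $r$ to $a+b$. Extend $c$ bilinearly. The \emph{pentagon move at $(a,b)$} replaces $(V,c)$ by $(V',c')$, where
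\[
c'(x,y)=c(\pi x,\pi y)+\begin{cases}1&\text{if }\{x,y\}=\{a,b\},\\0&\text{otherwise.}\end{cases}
\]
If vectors $g(x)\in\bZ^n$ are given for $x\in V$, we set $g(r)=g(a)+g(b)$.

The \emph{basic system} of rank $n$ is $V=\{\pm\e_1,\dots,\pm\e_n\}$, with $g(x)=x$, with $c(\e_i,-\e_i)=1$, and with $c$ zero on all other pairs. A system is \emph{pentagonal of rank $n$} if it is obtained from the basic system of rank $n$ by finitely many pentagon moves. We fix such a sequence of moves, and with it the vectors $g(x)$.
\end{definition}

The basic system is the system $(\ind K_A,c_A)$ of the algebra $A=\bC^n$. In rank two, the move at $(-\e_1,\e_2)$ turns it into the five equations of type $A_2$, which explains the name.

The next lemma describes the effect of a move on the coordinate ring. We write $U_x$ for the generators of $\tS=\tS(V,c)$ and $u_x$ for those of $\tS'=\tS(V',c')$.

\begin{lemma}\label{lem:move}
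The substitution $U_a\mapsto u_au_r$, $U_b\mapsto u_bu_r$, and $U_x\mapsto u_x$ for $x\neq a,b$, defines a homomorphism $\tS\to\tS'$. There is an isomorphism of $\tS$-algebras
\[
\tS'\cong\tS[\alpha,\beta]\big/\langle U_a\beta-U_b\alpha,\ \alpha+\beta-U_a\beta-1\rangle
\]
under which $u_a=\alpha$, $u_b=\beta$ and $u_r=U_a+U_b-U_aU_b$.
\end{lemma}

\begin{proof}
For $x\in V$, let $m_x$ be the image of $\prod_yU_y^{c(x,y)}$ under the substitution. The equations of $(V',c')$ are $u_x+m_x=1$ for $x\neq a,b,r$, together with
\begin{equation}\label{eq:three}
u_a+u_bm_a=1,\qquad u_b+u_am_b=1,\qquad u_r+m_am_b=1.
\end{equation}
We claim that \eqref{eq:three} generates the same ideal as
\begin{equation}\label{eq:threeb}
u_au_r+m_a=1,\qquad u_bu_r+m_b=1,\qquad u_a+u_b-u_au_bu_r=1.
\end{equation}
Modulo \eqref{eq:three} we have
\[
1-u_au_r=(1-u_a)+u_a(1-u_r)=m_a(u_b+u_am_b)=m_a,
\]
and likewise $1-u_bu_r=m_b$. Substituting for $m_a$ in the first equation of \eqref{eq:three} gives the last equation of \eqref{eq:threeb}. Conversely, modulo \eqref{eq:threeb}, both $u_a+u_bm_a$ and $u_b+u_am_b$ equal $u_a+u_b-u_au_bu_r=1$, and
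\[
m_am_b=1-u_r(u_a+u_b-u_au_bu_r)=1-u_r.
\]
This proves the claim.

The first two equations of \eqref{eq:threeb} are the images of the old equations for $a$ and $b$. So the homomorphism exists, and
\[
\tS'\cong\tS[\alpha,\beta,\rho]\big/\langle U_a-\alpha\rho,\ U_b-\beta\rho,\ \alpha+\beta-\alpha\beta\rho-1\rangle .
\]
These relations imply $U_a\beta=U_b\alpha$ and $\alpha+\beta-U_a\beta=1$. Multiplying the last of them by $\rho$ gives $\rho=U_a+U_b-U_aU_b$. Conversely, these three consequences imply
\[
\alpha\rho=U_a(\alpha+\beta-U_a\beta)=U_a,\qquad \beta\rho=U_b(\alpha+\beta-U_a\beta)=U_b,
\]
and then $\alpha+\beta-\alpha\beta\rho=1$. Eliminating $\rho$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:move}
Let $B\subseteq\tU(V,c)\times\bP^1$ be defined by $U_a\beta=U_b\alpha$, where $[\alpha:\beta]$ are the coordinates on $\bP^1$. Then $\tU(V',c')$ is the open subscheme of $B$ on which the linear form $\alpha+(1-U_a)\beta$ does not vanish.
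\end{corollary}

\section{Geometry of pentagonal systems}

An \emph{edge subdivision} of a unimodular fan is the star subdivision at the sum of the two generators of a two-dimensional cone. On the underlying simplicial complex it is the stellar subdivision of an edge. We write $\cX_\Phi$ for the toric scheme over $\bZ$ of a fan $\Phi$, and $t_1,\dots,t_n$ for the coordinates on its torus.

Fix a pentagonal system $(V,c)$ of rank $n$, and write $\tU=\tU(V,c)$ and $\Delta=\Delta(V,c)$. Let $\tU^{\geq0}$ and $\tU^{>0}$ be the sets of real points with non-negative and with positive coordinates. The aim of this section is the following theorem.

\begin{theorem}\label{thm:geometry}\
\begin{enumerate}
\item The vectors $g(x)$ realize $\Delta$ as a complete unimodular fan $\Phi$, obtained from the fan of orthants by edge subdivisions.
\item There is an open immersion $\iota:\tU\to\cX_\Phi$ with $\iota^*t_i=\prod_xu_x^{g(x)_i}$. For rigid $x$, the toric divisor $D_x$ of the ray through $g(x)$ is cut out on $\tU$ by $u_x$. In particular, $\tU$ is integral, and smooth over $\bZ$ of relative dimension $n$.
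\item The map $\iota$ restricts to a homeomorphism $\tU^{\geq0}\to\cX_\Phi^{\geq0}$.
\end{enumerate}
\end{theorem}

\subsection{The toric embedding}

\begin{lemma}\label{lem:positive}
The monomials $\prod_xu_x^{g(x)_i}$ define a bijection $\tU^{>0}\to\bR^n_{>0}$.
\end{lemma}

\begin{proof}
This is clear for the basic system, where the monomials are $u_{\e_i}/u_{-\e_i}$ and $u_{\e_i}+u_{-\e_i}=1$. The substitution of Lemma \ref{lem:move} preserves the monomials, because $g(r)=g(a)+g(b)$, and it sends positive points to positive points. At a positive point of the old system we have $0<U_a,U_b<1$, so $\rho=U_a+U_b(1-U_a)>0$. By Lemma \ref{lem:move}, this point has exactly one preimage, given by $(u_a,u_b,u_r)=(U_a/\rho,U_b/\rho,\rho)$, and that preimage is positive.
\end{proof}

In particular, $\tU$ is non-empty and no $u_x$ is zero in $\tS(V,c)$.

\begin{proof}[Proof of Theorem \ref{thm:geometry}, parts (1) and (2)]
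For the basic system, $\Phi$ is the fan of orthants, and the points $[u_{\e_i}:u_{-\e_i}]$ embed $\tU\cong\mathbb A^n$ in $(\bP^1)^n$ as required. Assume both statements for $(V,c)$, and make a move at $(a,b)$. Since $c\geq0$, a set $\sigma\subseteq V'$ is a face of $\Delta'=\Delta(V',c')$ exactly when $\{a,b\}\not\subseteq\sigma$ and the support of $\sum_{x\in\sigma}\pi x$ is a face of $\Delta$.

Suppose first that $\{a,b\}\notin\Delta$. Then $r$ is not rigid and $\Delta'=\Delta$, so the fan does not change. One of $c(a,a),c(a,b),c(b,b)$ is positive, so $U_a$ and $U_b$ generate the unit ideal. Hence $B\cong\tU$, and $\tU(V',c')$ is open in $\tU$ by Corollary \ref{cor:move}. As $u_r$ is a unit, $u_a$ and $u_b$ cut out the same divisors as $U_a$ and $U_b$.

Suppose now that $\{a,b\}\in\Delta$. Then $\Delta'$ is the stellar subdivision of this edge, and $g$ realizes it as the corresponding edge subdivision $\Phi'$ of $\Phi$. The scheme $\cX_{\Phi'}$ is the blow-up of $\cX_\Phi$ along $D_a\cap D_b$. (See \cite[Section 3.3]{CLS}; the computation in charts is valid over $\bZ$.) On $\tU$, the centre is defined by $U_a$ and $U_b$, which near the centre are unit multiples of two toric coordinates. So the part of the blow-up that lies over $\tU$ is $B$. By Corollary \ref{cor:move}, $\tU(V',c')$ is open in $\cX_{\Phi'}$.

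On this open set, the exceptional divisor $D'_r$ has ideal $\langle U_a,U_b\rangle=u_r\langle u_a,u_b\rangle=\langle u_r\rangle$. The divisor $D_a$ pulls back to $D_a'+D_r'$ and $U_a=u_au_r$, so $u_a$ cuts out $D'_a$. The same holds for $b$. Every other $D_x$ pulls back to $D'_x$.

In both cases the formula for $\iota^*t_i$ persists, since the substitution preserves these monomials. Finally, $\cX_\Phi$ is integral and smooth over $\bZ$, and these properties pass to non-empty open subschemes.
\end{proof}

\subsection{Non-negative real part}
Let $\sigma$ be a maximal face of $\Delta$, and let $(g_x^*)_{x\in\sigma}$ be the basis dual to $(g(x))_{x\in\sigma}$. The complement of the divisors $D_y$ with $y\notin\sigma$ is an affine space with coordinates $t^{g^*_x}$. The set $\cX_\Phi^{\geq0}$ is the union of the non-negative orthants of these charts. It is also the closure of $\bR^n_{>0}$.

\begin{proof}[Proof of Theorem \ref{thm:geometry}, part (3)]
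Let $p\in\tU^{\geq0}$, and choose $\sigma$ to contain every $x$ with $u_x(p)=0$. By part (2), $\iota(p)$ lies in the chart of $\sigma$, and its coordinates there are
\[
u_x(p)\prod_{y\notin\sigma}u_y(p)^{\langle g_x^*,g(y)\rangle}\geq0\qquad(x\in\sigma).
\]
So $\iota(\tU^{\geq0})\subseteq\cX_\Phi^{\geq0}$. The equations force $\tU^{\geq0}\subseteq[0,1]^V$, so $\tU^{\geq0}$ is compact. Its image is therefore closed. The image contains $\bR^n_{>0}$ by Lemma \ref{lem:positive}, and hence is all of $\cX_\Phi^{\geq0}$. A continuous bijection between compact Hausdorff spaces is a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:strata}
For $\sigma\subseteq V$, the locus in $\tU_\bC$ where $u_x=0$ for all $x\in\sigma$ is non-empty if and only if $\sigma\in\Delta$. In that case it is smooth and irreducible of codimension $|\sigma|$. These loci stratify $\tU^{\geq0}$ as the faces stratify a simple polytope with normal fan $\Phi$.
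\end{corollary}

\begin{proof}
For $\sigma\in\Delta$, the locus is open in the toric subvariety $\bigcap_{x\in\sigma}D_x$, and it is non-empty by part (3) of the theorem. For $\sigma\notin\Delta$ we have already seen that it is empty. The variety $\cX_\Phi$ is an iterated blow-up of $(\bP^1)^n$, so it is projective. The last statement now follows from the moment map \cite[Section 12.2]{CLS}.
\end{proof}

A \emph{binary geometry} for a flag complex $\Delta$ is a variety of dimension $\dim\Delta+1$ cut out by $u$-equations, one for each vertex, with positive exponents exactly on the non-edges. Its coordinate strata are required to be non-empty exactly for the faces $\sigma$, and then irreducible of codimension $|\sigma|$. Lam \cite[Problem 2.2]{Lam} asks which flag complexes have one, and when the equations cut it out as a scheme.

\begin{corollary}\label{cor:binary}
Every complex obtained from the boundary of a cross-polytope by stellar subdivisions of edges has a binary geometry, and this geometry is cut out as a scheme by its $u$-equations.
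\end{corollary}

\begin{proof}
Start from the basic system and make the pentagon move at each subdivided edge in turn. A move at an edge creates a rigid element, so the elements of the resulting system are exactly the vertices of the complex. Apply Theorem \ref{thm:geometry} and Corollary \ref{cor:strata}.
\end{proof}

\subsection{Divisors}
For rigid $x\in V$, let $V_x=\{y\neq x\mid c(x,y)=0\}$. Then $\Delta(V_x,c)$ is the link of $x$ in $\Delta$.

\begin{proposition}\label{prop:link}
The divisor $u_x=0$ in $\tU$ is isomorphic to $\tU(V_x,c)$. The system $(V_x,c)$ is pentagonal of rank $n-1$.
\end{proposition}

\begin{proof}
The first statement is proved as in \cite[Theorem 8.3]{AFPST}. After setting $u_x=0$, the equation of each $y$ with $c(x,y)>0$ becomes $u_y=1$. The equation of $x$ then becomes trivial, and the remaining equations are those of $(V_x,c)$.

For the second statement we induct on $n$, and for fixed $n$ on the number of moves. The basic system is clear. Let $(V',c')$ arise from $(V,c)$ by the move at $(a,b)$, and let $x\in V'$ be rigid.

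Suppose $x\neq a,b,r$. If $a$ and $b$ both lie in $V_x$, then $V'_x$ arises from $V_x$ by the move at $(a,b)$. Otherwise the two systems are equal.

Suppose $x=a$; the case $x=b$ is symmetric. If $c(a,b)>0$, then $V'_a=V_a$. If $c(a,b)=0$, then $V_a'$ is $V_a$ with $b$ renamed $r$.

Suppose $x=r$. Then $\{a,b\}\in\Delta$, and $V'_r=(V_a)_b\sqcup\{a,b\}$, with $c'$ vanishing between the two parts. The first part is pentagonal of rank $n-2$ by induction, and the second is basic of rank one. Their union is therefore pentagonal of rank $n-1$.
\end{proof}

\section{Reduction of two-term complexes}\label{sec:reduction}

We now connect pentagon moves to algebras. The goal is the following theorem.

\begin{theorem}\label{thm:reduction}
Let $A=\Lambda/J$ with $J\subseteq\rad\Lambda$, and let $\cR\subseteq\ind K_\Lambda$ be finite. Assume that $\Lambda$ has finite representation type, or that every member of $\cR$ is rigid. Let $\cQ\subseteq\ind K_A$ be a finite set that contains the indecomposable summands of $\overline X$ for all $X\in\cR$.

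Then finitely many pentagon moves lead from $(\cQ,c_A)$ to a system $(V,c)$ whose elements can be identified with distinct members of $\ind K_\Lambda$, in such a way that:
\begin{enumerate}
\item $\cR\subseteq V$, and $c=c_\Lambda$ on $\cR\times\cR$;
\item the composite $\bZ^V\to\bZ^\cQ$ of the maps $\pi$ sends each $X\in V$ to the sum of the indecomposable summands of $\overline X$.
\end{enumerate}
\end{theorem}

By (2), if the elements of $\cQ$ carry their $g$-vectors, then the moves assign to each $X\in V$ its own $g$-vector.

\subsection{Frames}
A frame records an intermediate stage of the normal form procedure. Informally, $W$ lists the blocks found so far, $N$ consists of the matrix entries still to be normalized, and $C$ consists of the base changes still allowed.

Let $W$ be a finite set of non-zero complexes. A \emph{$W$-sum} is a complex $X=\bigoplus_{z\in W}z\otimes X_z$, given together with this decomposition, where the $X_z$ are finite-dimensional vector spaces. Suppose we are given subspaces
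\[
C(z,z')\subseteq\Hom^0(z,z'),\qquad N(z,z')\subseteq\Hom^1(z,z')\qquad(z,z'\in W).
\]
We extend them to $W$-sums blockwise, by $C(X,Y)=\bigoplus_{z,z'}C(z,z')\otimes\Hom_\bC(X_z,Y_{z'})$ and similarly for $N$. Note that $\partial$ also acts blockwise.

\begin{definition}
The triple $(W,C,N)$ is a \emph{frame} if every element of $N$ has image in the radical and the following hold.
\begin{enumerate}
\item[(F1)] $C$ contains the identities and is closed under composition. Moreover $CNC\subseteq N$ and $\partial C\subseteq N$.
\item[(F2)] Each algebra $C(z,z)$ is local, and distinct members of $W$ are not isomorphic in the category $C$.
\item[(F3)] For $W$-sums $X,Y$ and elements $\eta\in N(X,X)$, $\theta\in N(Y,Y)$, every chain map $X(\eta)\to Y(\theta)$ lies in $C(X,Y)$.
\end{enumerate}
A complex is \emph{represented} by the frame if it is isomorphic to $X(\eta)$ for some $W$-sum $X$ and some $\eta\in N(X,X)$. The \emph{form} of the frame is
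\[
e(X,Y)=\codim N(X,Y)-\codim C(X,Y),
\]
where the codimensions are taken in $\Hom^1(X,Y)$ and $\Hom^0(X,Y)$. It is additive in each argument.
\end{definition}

Restricting a frame to a subset of $W$ gives a frame. By (F2), reduction modulo the radical of $C$ sends $f\in C(X,Y)$ to linear maps $f_z:X_z\to Y_z$. This assignment is functorial, every family of linear maps occurs, and $f$ is invertible in $C$ if and only if every $f_z$ is invertible.

\begin{lemma}\label{lem:frame}
Let $X,Y$ be $W$-sums, and let $\eta\in N(X,X)$ and $\theta\in N(Y,Y)$.
\begin{enumerate}
\item If $X\in W$, then $X(\eta)$ is indecomposable.
\item If $X(\eta)\cong Y(\theta)$, then $\dim X_z=\dim Y_z$ for all $z\in W$.
\item $\ext(X(\eta),Y(\theta))=e(X,Y)+\dim\coker\big(\partial_{\eta,\theta}:C(X,Y)\to N(X,Y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (F3) for each part. For (1), the chain endomorphisms of $X(\eta)$ lie in the local algebra $C(X,X)$, so there are no non-trivial idempotents among them. For (2), an isomorphism and its inverse both lie in $C$. For (3), the map $\partial_{\eta,\theta}:\Hom^0(X,Y)\to\Hom^1(X,Y)$ has the same kernel as its restriction $C(X,Y)\to N(X,Y)$. By rank--nullity, the dimensions of the two cokernels differ by $e(X,Y)$.
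\end{proof}

\begin{lemma}\label{lem:start}
Let $W$ consist of one lift to $\Lambda$ of each member of $\cQ$, and put
\[
N(z,z')=\{\eta\mid\overline\eta=0\},\qquad C(z,z')=\{f\mid\overline f\text{ is a chain map}\}.
\]
This is a frame, with $e(z,z')=\ext(\overline z,\overline{z'})$. It represents every complex $Z$ such that $\overline Z$ is a direct sum of members of $\cQ$.
\end{lemma}

\begin{proof}
Axioms (F1) and (F3) follow by reducing modulo $J$. By Section \ref{sec:quot}, $C(z,z)$ maps onto the local algebra of chain endomorphisms of $\overline z$, with nilpotent kernel. An isomorphism in $C$ induces an isomorphism of complexes over $A$. This gives (F2).

The codimension of $N(z,z')$ is $\dim\Hom^1(\overline z,\overline{z'})$, and the codimension of $C(z,z')$ is the rank of $\partial$ on $\Hom^0(\overline z,\overline{z'})$. This gives the formula for $e$.

Finally, suppose $\overline Z\cong\overline X$ for a $W$-sum $X$. Lift the isomorphism to an invertible $f\in\Hom^0(Z,X)$. Transporting $d_Z$ along $f$ gives a differential that is congruent to $d_X$ modulo $J$. Hence $Z\cong X(\eta)$ with $\eta\in N(X,X)$.
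\end{proof}

\subsection{One step of the reduction}\label{sec:step}
Let $(W,C,N)$ be a frame with $N\neq0$. Then $\bigoplus N(z,z')$ is a non-zero finite-dimensional bimodule over the basic algebra $\bigoplus C(z,z')$. Choose a maximal sub-bimodule $N'$. The quotient $N/N'$ is simple. So it is one-dimensional, it is killed on both sides by the radical of $C$, and it is supported at a single pair $(a,b)\in W\times W$.

Choose $\xi\in N(a,b)\setminus N'(a,b)$. Taking coefficients of $\xi$ modulo $N'$ gives surjections
\[
\lambda:N(X,Y)\to\Hom_\bC(X_a,Y_b)
\]
with kernel $N'(X,Y)$, and these satisfy
\begin{equation}\label{eq:lambda}
\lambda(h\eta f)=h_b\,\lambda(\eta)\,f_a\qquad(f,h\in C,\ \eta\in N).
\end{equation}
If $\lambda\partial$ vanishes on $C(a,b)$, then it vanishes on every $C(X,Y)$, and so
\begin{equation}\label{eq:lambdad}
\lambda(\partial_{\eta,\theta}f)=\lambda(\theta)f_a-f_b\lambda(\eta)\qquad(f\in C(X,Y)).
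\end{equation}
There are three cases, treated in the next three lemmas.

\begin{lemma}[Regularization]\label{lem:reg}
Suppose that $\lambda\partial\neq0$ on $C(a,b)$, and put $C'=\{f\in C\mid\partial f\in N'\}$. Then $(W,C',N')$ is a frame with the same form $e$. Each $X(\eta)$ with $\eta\in N(X,X)$ is isomorphic to $X(\theta)$ for some $\theta\in N'(X,X)$.
\end{lemma}

\begin{proof}
Axiom (F1) follows from the Leibniz rule. Axiom (F2) holds because a unital subalgebra of a finite-dimensional local algebra is local. For (F3), let $f:X(\eta)\to Y(\theta)$ be a chain map with $\eta,\theta\in N'$. Then $f\in C$, and $\partial f=f\eta-\theta f\in N'$, so $f\in C'$.

The spaces $C(a,b)$ and $N(a,b)$ each lose one dimension, and the other spaces do not change. So $e$ is unchanged.

Choose $h\in C(a,b)$ with $\lambda(\partial h)=1$. We may assume that $h$ lies in the radical of $C$: this is automatic if $a\neq b$, and if $a=b$ we subtract a multiple of the identity. Given $\eta\in N(X,X)$, put $f=1+h\otimes\lambda(\eta)$. Every $f_z$ is the identity, so $f$ has an inverse $f'$ in $C$. Put $\theta=(f\eta-\partial f)f'\in N(X,X)$. Then $f$ is an isomorphism $X(\eta)\to X(\theta)$, and \eqref{eq:lambda} gives $\lambda(\theta)=\lambda(\eta)-\lambda(\eta)=0$.
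\end{proof}

\begin{lemma}[Edge reduction]\label{lem:edge}
Suppose that $\lambda\partial=0$ and $a\neq b$. Put $r=(a\oplus b)(\xi)$ and $W^+=W\sqcup\{r\}$. For a $W^+$-sum $X$, let $\pi X$ be the $W$-sum obtained by replacing each copy of $r$ by $a\oplus b$. Then there is a frame $(W^+,C^+,N^+)$ with $N^+(X,Y)=N'(\pi X,\pi Y)$, whose form is
\begin{equation}\label{eq:eplus}
e^+(z,z')=e(\pi z,\pi z')+\begin{cases}1&\text{if }(z,z')=(a,b),\\0&\text{otherwise.}\end{cases}
\end{equation}
Each $X(\eta)$ with $\eta\in N(X,X)$ has the form $X^+(\theta)$, where $\pi X^+=X$ and $\theta\in N^+(X^+,X^+)$.
\end{lemma}

\begin{proof}
For a $W^+$-sum $X$ we have $X=(\pi X)(\xi_X)$, where $\xi_X=\xi\otimes1_{X_r}$. So the differential on $\Hom^0(X,Y)$ is $\partial^+=\partial_{\xi_X,\xi_Y}$. Define
\[
C^+(X,Y)=\{f\in C(\pi X,\pi Y)\mid\partial^+f\in N'\}.
\]
By \eqref{eq:lambdad}, the condition on $f$ is that $\lambda(\xi_Y)f_a=f_b\lambda(\xi_X)$.

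Axiom (F1) follows from the Leibniz rule for $\partial^+$. For (F3), let $f:X(\eta)\to Y(\theta)$ be a chain map with $\eta,\theta\in N^+$. It is a chain map $(\pi X)(\xi_X+\eta)\to(\pi Y)(\xi_Y+\theta)$, so it lies in $C$. Moreover $\partial^+f=f\eta-\theta f\in N'$, so $f\in C^+$.

For (F2), note that $C^+=C$ on members of $W$. The algebra $C^+(r,r)$ consists of those $f\in C(a\oplus b,a\oplus b)$ whose two scalars $f_a$ and $f_b$ are equal. The kernel of $f\mapsto f_a$ on it is nilpotent, so it is local. Also, $r$ is not isomorphic in $C^+$ to a member of $W$, since $a\oplus b$ is not isomorphic to one in $C$.

To compute $e^+$, consider the map $\lambda\partial^+$ from $C(\pi z,\pi z')$ to $\Hom_\bC((\pi z)_a,(\pi z')_b)$. The dimension of its target is the codimension of $N^+$ in $N$, and its rank is the codimension of $C^+$ in $C$. So $e^+(z,z')-e(\pi z,\pi z')$ is the dimension of its cokernel. The target is zero unless $z\in\{a,r\}$ and $z'\in\{b,r\}$, in which case it is $\bC$. The map is $f\mapsto\lambda(\xi_{z'})f_a-f_b\lambda(\xi_z)$. It is surjective if $z=r$ or $z'=r$, and it is zero if $(z,z')=(a,b)$. This proves \eqref{eq:eplus}.

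Finally, given $\eta\in N(X,X)$, put the linear map $\lambda(\eta):X_a\to X_b$ in rank normal form. That is, write $X_a=X^+_a\oplus X^+_r$ and $X_b=X^+_b\oplus X^+_r$ so that $\lambda(\eta)$ is zero on $X_a^+$ and the identity on $X^+_r$. With $X_z^+=X_z$ for the other $z$, this defines a $W^+$-sum $X^+$ with $\pi X^+=X$. Then $\theta=\eta-\xi_{X^+}$ lies in $N'$, and $X(\eta)=X^+(\theta)$.
\end{proof}

\begin{lemma}[Loops]\label{lem:loop}
Suppose that $\lambda\partial=0$ and $a=b$. Then $\Lambda$ has infinite representation type. If moreover $e\geq0$, then no complex $X(\eta)$ with $\eta\in N(X,X)$ and $X_a\neq0$ is rigid.
\end{lemma}

\begin{proof}
The complexes $a(s\xi)$, for $s\in\bC$, are indecomposable by Lemma \ref{lem:frame}(1). An isomorphism $f:a(s\xi)\to a(s'\xi)$ is invertible in $C$ by (F3), so the scalar $f_a$ is non-zero. By \eqref{eq:lambdad} we have $(s'-s)f_a=0$, so $s=s'$. Thus $\ind K_\Lambda$ is infinite.

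Suppose that $X(\eta)$ is rigid and $e\geq0$. By Lemma \ref{lem:frame}(3), the map $\partial_{\eta,\eta}:C(X,X)\to N(X,X)$ is surjective. Then \eqref{eq:lambdad} shows that every element of $\End_\bC(X_a)$ is a commutator with $\lambda(\eta)$, and so has trace zero. This forces $X_a=0$.
\end{proof}

\subsection{The full reduction}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We maintain a system $(V,c)$, obtained from $(\cQ,c_A)$ by pentagon moves, together with a frame $(W,C,N)$. They will satisfy the following conditions.
\begin{enumerate}
\item[(a)] $V$ consists of pairwise non-isomorphic indecomposable complexes, and statement (2) of the theorem holds. Every element of $N$ vanishes modulo $J$.
\item[(b)] $W\subseteq V$, and for $z,z'\in W$ we have $e(z,z')\geq0$ and $c(z,z')=e(z,z')+e(z',z)$.
\item[(c)] The frame represents every member of $\cR$, and no member of $V\setminus W$.
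\end{enumerate}
To begin, take the frame of Lemma \ref{lem:start}, with $V=W$. The conditions hold by Lemmas \ref{lem:start} and \ref{lem:frame}.

For each member of $\cR$ choose a $W$-sum $X$ such that the member is isomorphic to some $X(\eta)$. Let $T$ be the direct sum of these $W$-sums. We induct on $\dim N(T,T)$.

First remove from $W$, but not from $V$, every $z$ with $T_z=0$. By Lemma \ref{lem:frame}(2), the smaller frame does not represent such a $z$, so (a)--(c) still hold. The space $N(T,T)$ is unchanged.

Suppose that now $N\neq0$, and choose $N'$, $a$, $b$ as in Section \ref{sec:step}. Since $T_a$ and $T_b$ are non-zero,
\begin{equation}\label{eq:drop}
\dim N'(T,T)<\dim N(T,T).
\end{equation}
The case of Lemma \ref{lem:loop} cannot occur, under either hypothesis of the theorem. In the case of Lemma \ref{lem:reg}, we pass to the new frame and keep $(V,c)$. In the case of Lemma \ref{lem:edge}, we pass to the new frame and make the pentagon move at $(a,b)$ in $(V,c)$, identifying the new element with $r=(a\oplus b)(\xi)$.

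In both cases the new frame represents exactly the same complexes as the old one, so (c) is preserved. Condition (b) is preserved because \eqref{eq:eplus}, once symmetrized, is the rule of Definition \ref{def:move}. For (a), the complex $r$ is indecomposable and differs from the members of $W$, by Lemma \ref{lem:frame} for the new frame. It differs from the members of $V\setminus W$ because it is represented and they are not. Also $\overline r=\overline a\oplus\overline b$, since $\overline\xi=0$.

By the last sentences of Lemmas \ref{lem:reg} and \ref{lem:edge}, we may take the new $T$ to be the old one, or to be a sum $T^+$ with $\pi T^+=T$. Either way, the new value of $\dim N(T,T)$ is the left side of \eqref{eq:drop}.

The process therefore stops, with $N=0$. Each member of $\cR$ is then isomorphic to a $W$-sum. Being indecomposable, it is a member of $W$. By Lemma \ref{lem:frame}(3) we have $e=\ext$ on $W$, and so (b) gives $c=c_\Lambda$ on $\cR\times\cR$.
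\end{proof}

\section{The varieties $\tU_\Lambda$ and $\tM_\Lambda$}

We can now prove \cite[Conjecture 1.1]{AFPST}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ have finite representation type, with $n$ simple modules and $m$ indecomposable modules.
\begin{enumerate}
\item The system $(\ind K_\Lambda,c_\Lambda)$ is obtained from the basic system of rank $n$ by $m-n$ pentagon moves, and its fan is $\Phi_\Lambda$. So $\tU_\Lambda$ is integral, smooth over $\bZ$, and open in $\cX_{\Phi_\Lambda}$.
\item In $\bZ[u_X\mid X\in\ind K_\Lambda]$,
\[
\Big\langle u_X+\prod_Yu_Y^{c_\Lambda(X,Y)}-1\ \Big|\ X\in\ind K_\Lambda\Big\rangle=\big\langle\hF_M-1\ \big|\ M\text{ indecomposable}\big\rangle .
\]
In particular, $\tU_\Lambda=\tM_\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:reduction} with $J=\rad\Lambda$, $\cQ=\ind K_A$ and $\cR=\ind K_\Lambda$. Here $A=\bC^n$, so $(\cQ,c_A)$ is the basic system. From $\cR\subseteq V\subseteq\ind K_\Lambda$ we get $(V,c)=(\ind K_\Lambda,c_\Lambda)$, and the vectors $g(X)$ are the $g$-vectors. Each move adds one element, and $|\ind K_\Lambda|=m+n$. With Theorem \ref{thm:geometry}, this proves (1).

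In (2), the left ideal is contained in the right one by Theorem \ref{thm:known}(1). Let $\tS$ be the quotient by the left ideal. By Theorem \ref{thm:known}, the assignment $u_X\mapsto v_X$ defines a homomorphism $\kappa:\tS\to\bQ(y_1,\dots,y_n)$ that kills every $\hF_M-1$.

Regard $\kappa$ as a point of $\tU_\Lambda\subseteq\cX_{\Phi_\Lambda}$. Since no $v_X$ is zero, this point lies in the torus, and its coordinates are $t_i=\prod_Xv_X^{g(X)_i}=y_i^{-1}$. These are algebraically independent over $\bQ$, so the point lies over the generic point of $\cX_{\Phi_\Lambda}$. As $\tS$ is a domain, this says that $\kappa$ is injective. Hence $\hF_M-1=0$ in $\tS$ for every $M$.
\end{proof}

The argument does not use the irreducibility of $\tM_\Lambda$. It therefore also gives a new proof of \cite[Theorems 9.2 and 10.7]{AFPST}, and of the toric embedding in \cite[Theorem 9.4]{AFPST}.

\section{Algebras of infinite representation type}

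We now drop the assumption of finite representation type.

\begin{theorem}\label{thm:arbitrary}
Let $\Lambda$ be any basic finite-dimensional algebra, and let $\cR$ be a finite set of rigid indecomposables of $K_\Lambda$. There is a pentagonal system $(V,c)$ of rank $n$ with $\cR\subseteq V\subseteq\ind K_\Lambda$, in which $g$ is the $g$-vector and $c=c_\Lambda$ on $\cR\times\cR$. In particular, every finite subfan of $\Phi_\Lambda$ is a subfan of an iterated edge subdivision of the fan of orthants.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:reduction} with $J=\rad\Lambda$ and $\cQ=\ind K_A$. The cones of $\Phi_\Lambda$ spanned by members of $\cR$ then belong to the fan of Theorem \ref{thm:geometry}(1).
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\Lambda$ be $\tau$-tilting finite, and let $\cR$ be the set of all rigid indecomposables. Let $(V,c)$ be a pentagonal system of rank $n$ that contains $(\cR,c_\Lambda)$, with its $g$-vectors. Then $\Delta(V,c)=\Delta_\Lambda$, and the fan of $(V,c)$ is $\Phi_\Lambda$.
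\end{lemma}

\begin{proof}
The complex $\Delta_\Lambda$ is a subcomplex of $\Delta(V,c)$, so $\Phi_\Lambda$ is a subfan of the fan of $(V,c)$. A subfan that covers $\bR^n$ is the whole fan.
\end{proof}

The next theorem extends the description of $\tM_\Lambda$ in \cite{AFPST} to a larger class of algebras.

\begin{theorem}\label{thm:taufinite}
Let $\Lambda$ be $\tau$-tilting finite, and let $\cR$ be the set of rigid indecomposables of $K_\Lambda$. There is a finite system $(V,c)$, with $\cR\subseteq V\subseteq\ind K_\Lambda$ and $c=c_\Lambda$ on $\cR\times\cR$, such that the scheme $\tU=\tU(V,c)$ has the following properties.
\begin{enumerate}
\item It is integral, smooth over $\bZ$ of relative dimension $n$, and open in $\cX_{\Phi_\Lambda}$.
\item For $X\in\cR$, the variable $u_X$ cuts out the toric divisor of the ray through $g(X)$. For $X\in V\setminus\cR$, it is a unit.
\item $\tU^{\geq0}=\cX_{\Phi_\Lambda}^{\geq0}$, and this space is stratified as a simple polytope with normal fan $\Phi_\Lambda$.
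\item For $X\in\cR$, the divisor $u_X=0$ is the scheme of a pentagonal system of rank $n-1$, whose complex is the link of $X$ in $\Delta_\Lambda$.
\end{enumerate}
If $\Lambda$ has finite representation type, one may take $\tU=\tU_\Lambda=\tM_\Lambda$.
\end{theorem}

\begin{proof}
Take the system of Theorem \ref{thm:arbitrary}. By Lemma \ref{lem:complete}, its rigid elements are exactly the members of $\cR$, and its fan is $\Phi_\Lambda$. Now apply Theorem \ref{thm:geometry}, Corollary \ref{cor:strata} and Proposition \ref{prop:link}. The last sentence follows from Theorem \ref{thm:main}.
\end{proof}

By \cite{Jasso}, the link in (4) is $\Delta_{\Lambda'}$, where $\Lambda'$ is the Jasso reduction of $\Lambda$ at $X$.

\subsection{Face numbers}
For the complex $\Delta$ of a pentagonal system of rank $n$, define $h(\Delta)$ and the $\gamma$-vector by
\[
h(\Delta)=\sum_{\sigma\in\Delta}q^{|\sigma|}(1-q)^{n-|\sigma|}=\sum_i\gamma_i(\Delta)\,q^i(1+q)^{n-2i}.
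\]
Subdividing an edge with link $\Delta''$ adds $q\,h(\Delta'')$ to $h(\Delta)$, as one sees by listing the new faces. This gives Gal's recursion \cite{Gal}
\begin{equation}\label{eq:gamma}
\gamma_i(\Delta')=\gamma_i(\Delta)+\gamma_{i-1}(\Delta'').
\end{equation}
The basic system has $h=(1+q)^n$. By Proposition \ref{prop:link}, applied twice, $\Delta''$ is the complex of a pentagonal system of rank $n-2$. So, by induction on the rank, all $\gamma_i$ are non-negative and no pentagon move decreases them.

\begin{corollary}\label{cor:gamma}
Let $\Lambda$ be $\tau$-tilting finite. Then $\Phi_\Lambda$ is obtained from the fan of orthants by edge subdivisions. The complex $\Delta_\Lambda$ has a binary geometry. Its $\gamma$-vector is non-negative, and is the $f$-vector of a flag complex.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:arbitrary}, Lemma \ref{lem:complete} and Theorem \ref{thm:geometry}(1). The second then follows from Corollary \ref{cor:binary}. Non-negativity was shown above. Finally, Aisbett \cite{Aisbett} and Volodin \cite{Volodin} prove that the $\gamma$-vector of any iterated edge subdivision of the boundary of a cross-polytope is the $f$-vector of a flag complex.
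\end{proof}

Thus the conjectures of Gal \cite{Gal} and Nevo--Petersen \cite{NP} on flag spheres hold for $\Delta_\Lambda$. By \cite{AHIKM}, the coefficients of $h(\Delta_\Lambda)$ count semibricks according to their number of summands. So the generating polynomial of semibricks is $\gamma$-positive, which strengthens the unimodality proved there. The binary geometry in the corollary has no non-rigid variables, but its exponents may differ from $c_\Lambda$.

\section{Functoriality under algebra quotients}

The monomial maps of \cite[Section 11]{AFPST} attached to radical ideals factor into elementary pieces. We write $[\overline X:Y]$ for the multiplicity of $Y$ as a summand of $\overline X$.

\begin{theorem}\label{thm:quotient}
Let $A=\Lambda/J$ with $J\subseteq\rad\Lambda$.
\begin{enumerate}
\item If $\Lambda$ has finite representation type, then $(\ind K_\Lambda,c_\Lambda)$ is obtained from $(\ind K_A,c_A)$ by pentagon moves. The resulting birational morphism $\tU_\Lambda\to\tU_A$ is given by $u_Y\mapsto\prod_Xu_X^{[\overline X:Y]}$.
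\item If $\Lambda$ is $\tau$-tilting finite, then $\Phi_\Lambda$ is obtained from $\Phi_A$ by edge subdivisions, and $\gamma_i(\Delta_\Lambda)\geq\gamma_i(\Delta_A)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{thm:reduction} with $\cQ=\ind K_A$ and $\cR=\ind K_\Lambda$. The substitution of Lemma \ref{lem:move} is the monomial map given by the matrix of $\pi$, so the formula follows from Theorem \ref{thm:reduction}(2). Each move is birational, by the proof of Theorem \ref{thm:geometry}.

For (2), let $\cQ$ and $\cR$ be the sets of rigid indecomposables over $A$ and over $\Lambda$. By Section \ref{sec:quot}, they satisfy the hypotheses of Theorem \ref{thm:reduction}. By Theorem \ref{thm:arbitrary} and Lemma \ref{lem:complete}, $(\cQ,c_A)$ lies in a pentagonal system with fan $\Phi_A$. Perform the moves of Theorem \ref{thm:reduction} inside this larger system. The result is pentagonal and contains $(\cR,c_\Lambda)$, so its fan is $\Phi_\Lambda$ by Lemma \ref{lem:complete}. Each move either preserves the fan or subdivides an edge, and \eqref{eq:gamma} gives the inequality.
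\end{proof}

\section{Dilogarithm identities}

Let $L$ be the Rogers dilogarithm on $[0,1]$, normalized by $L(1)=\pi^2/6$. For $p,q\in(0,1)$ it satisfies $L(p)+L(1-p)=\pi^2/6$ and Abel's five-term relation
\[
L(p)+L(q)=L(pq)+L\Big(\frac{p(1-q)}{1-pq}\Big)+L\Big(\frac{q(1-p)}{1-pq}\Big).
\]
The following theorem extends the identities of \cite{Chapoton} and \cite[Theorem 12.1]{AFPST}. It applies in particular to the systems of Theorems \ref{thm:arbitrary} and \ref{thm:taufinite}.

\begin{theorem}\label{thm:dilog}
For a pentagonal system $(V,c)$ of rank $n$, we have $\sum_{x\in V}L(1-u_x)=n\pi^2/6$ on $\tU(V,c)^{\geq0}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:geometry}(3), the positive points are dense, so it suffices to treat them. For the basic system, the identity is $n$ copies of the reflection relation. For a move at $(a,b)$, put $p=1-U_a$ and $q=1-U_b$. Lemma \ref{lem:move} gives
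\[
1-u_r=pq,\qquad 1-u_a=\frac{p(1-q)}{1-pq},\qquad 1-u_b=\frac{q(1-p)}{1-pq}.
\]
By the five-term relation, the move does not change the sum.
\end{proof}

\section{Small examples}

\subsection{The dual numbers}
Let $\Lambda=\bC[x]/(x^2)$, and let $P=\Lambda$. The basic system is $U_P+U_{\Sigma P}=1$. A single move at $(\Sigma P,P)$ creates the complex $S=(P\xrightarrow{x}P)$. It gives \eqref{eq:dual}, with $(u_1,u_2,u_3)=(u_P,u_{\Sigma P},u_S)$. Theorem \ref{thm:main} says that these equations are equivalent to the $\hF$-equations
\[
u_3(u_1+u_2)=1,\qquad u_3(u_1^2+u_1u_2+u_2^2)=1.
\]
The move deletes from the affine line the two points where $U_PU_{\Sigma P}=1$. So the map to $\tU_\bC$ is dominant but misses two complex points, and the surjectivity stated in \cite[Theorem 11.1]{AFPST} should be read as dominance.

\subsection{$A_2$ with a loop}
Take the quiver with a loop $x$ at vertex $1$ and an arrow $a:1\to2$, with the relation $x^2=0$. This algebra has seven indecomposable modules, so five moves are needed. In the notation of \cite[Section 13.6]{AFPST}, one can use the following sequence.
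\[
\begin{array}{c|ccccc}
\text{move at}&(\Sigma P_1,P_2)&(\Sigma P_1,P_1)&(S_2,P_1)&(\Sigma P_1,P_2)&(S_2,P_2)\\\hline
\text{new element}&S_2&S_1&112&12&I_1
\end{array}
\]
The first and last moves subdivide edges. The other three create the non-rigid objects $S_1$, $112$ and $12$. Applying Definition \ref{def:move} five times reproduces the nine $u$-equations listed there. For example, the last move gives
\[
u_{I_1}+u_{P_1}^2u_{S_1}^2u_{12}u_{112}u_{\Sigma P_1}^2u_{\Sigma P_2}^2=1 .
\]

\subsection{A local algebra of infinite type}\label{ex:local}
Let $\Lambda=\bC[x,y]/(x,y)^2$. The rigid indecomposables are $P=\Lambda$ and $\Sigma P$, with $c_\Lambda(P,\Sigma P)=3$. The reduction makes two moves at $(\Sigma P,P)$, which create $r_1=(P\xrightarrow{x}P)$ and $r_2=(P\xrightarrow{y}P)$. The resulting equations are
\begin{align*}
u_P+u_{\Sigma P}^3u_{r_1}u_{r_2}^2&=1,&u_{r_1}+u_Pu_{\Sigma P}u_{r_1}^2u_{r_2}^2&=1,\\
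u_{\Sigma P}+u_P^3u_{r_1}u_{r_2}^2&=1,&u_{r_2}+u_P^2u_{\Sigma P}^2u_{r_1}^2u_{r_2}^4&=1.
\end{align*}
Here $c(r_1,r_1)=2$, whereas $c_\Lambda(r_1,r_1)=4$. So the function $c$ produced in Theorem \ref{thm:taufinite} need not agree with $c_\Lambda$ outside $\cR\times\cR$.

\subsection{Preprojective algebras}
The preprojective algebra of a Dynkin diagram of type $A$, $D$ or $E$ is $\tau$-tilting finite, and its $g$-vector fan is the Coxeter fan \cite{Mizuno,AHIKM}. Outside types $A_1,\dots,A_4$ it has infinite representation type. Theorem \ref{thm:taufinite} nevertheless gives, in every type, a finite system of $u$-equations whose non-negative part is the permutohedron of the Weyl group. In type $A_2$, the moves at $(\Sigma P_1,P_2)$ and $(\Sigma P_2,P_1)$ give the six equations of \cite[Section 13.2]{AFPST}.

\end{document}
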